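\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,amscd,bm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GGr}{\mathbf{Gr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{On the theta divisor and the filtered Picard group of a torsor under an elliptic curve}
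\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a proper regular model of a curve of genus one over a complete discretely valued field with algebraically closed residue field. Bertapelle and Tong proved that the map from $\Pic^0(X)$ to the N\'eron model of the jacobian matches the natural filtrations, up to a Herbrand function, and induces isogenies between Greenberg realizations. We give a short proof of their theorem. It rests on one equality of Cartier divisors, which identifies the Fitting ideal of $\HH^1$ with the ideal of the zero section, and on an elementary formula for the length of $\HH^1$.
\end{abstract}

\section*{Introduction}

This paper gives a new proof of the theorem of Bertapelle and Tong \cite{BT} on the filtrations attached to a torsor under an elliptic curve. Throughout, $\OO_K$ is a complete discrete valuation ring, with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. We write $S:=\spec(\OO_K)$, with closed point $s$, and $S_n:=\spec(\OO_K/\pi^n\OO_K)$. Let $X_K$ be a torsor under an elliptic curve over $K$, and let $X$ be a proper flat regular model of $X_K$ over $S$, for instance the minimal one. Write $X_s=dD$, where $d$ is the gcd of the multiplicities of the components of $X_s$, and put $\II:=\OO_X(-D)$. For $m\geq 0$, let $X_m\subset X$ be the closed subscheme with ideal $\II^m$.

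Let $J$ be the identity component of the N\'eron model of the jacobian of $X_K$. Raynaud's theory \cite{Raynaud} provides a morphism $q\colon \Pic^0_{X/S}\to J$ which is the identity on generic fibres. On $S$-sections, its source and target are filtered by the subgroups
\[
\PP^{[m]}(S):=\ker\bigl(\Pic^0(X)\to \Pic^0(X_m)\bigr),\qquad
J^{[n]}(S):=\ker\bigl(J(S)\to J(S_n)\bigr).
\]
The Greenberg functor makes all these groups pro-algebraic in the sense of Serre; we use bold letters to indicate this structure (see \S~\ref{sec.green}). Let $\phi(m)$ be the length of the $\OO_K$-module $\HH^1(X_m,\OO_{X_m})$, and for $n\geq 1$ let $\psi(n)$ be the least $m$ with $\phi(m)=n$. In the following statement, $q$ and $\psi$ play the parts of the norm and of the Herbrand function in Serre's local class field theory (\cite{SerreCFT}, \S~3).

\begin{theorem*}[See \ref{thm.final} and \ref{cor.final}]
For every $n\geq 1$, the morphism $\bm q\colon \bm{\Pic^0(X)}\to\bm{J(S)}$ maps $\bm{\PP^{[\psi(n)]}(S)}$ onto $\bm{J^{[n]}(S)}$. Moreover, $q$ induces compatible isogenies of smooth $k$-group schemes
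\[
q_n\colon \Gr(\Pic^0_{X_{\psi(n)}/S})\longrightarrow \Gr_n(J),
\]
and $\ker(q_n)(k)$ is generated by $\II|_{X_{\psi(n)}}$.
\end{theorem*}

For $X$ minimal, this is the theorem stated in the introduction of \cite{BT}, in the precise form of Theorem~3.4.3 and Corollary~3.4.4 there. The only earlier proof we know is the one in \cite{BT}, which first appeared in \cite{To}. It begins with Raynaud's analysis of $\psi$ by means of Grothendieck duality and Oort's d\'evissage (\cite{BT}, \S\S~2.1--2.2; see also \cite{KU}). It then treats one level at a time, along a tower of dilatations of the rigidified Picard scheme, using estimates for the length of a torsion sheaf along a section (\emph{loc.\ cit.}, \S\S~3.2 and 3.4). Finally, to pass from $k$-points to group schemes, it needs the smoothness of the transition maps between Greenberg realizations of Picard functors (\emph{loc.\ cit.}, 1.2.2).

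None of these steps is needed here, nor is the minimality of $X$. We use instead two formulas, for $\LL\in\Pic^0(X)$:
\begin{align}
\operatorname{length}\HH^1(X,\LL)&=\#\{j\geq 1: \LL\otimes\II^{-j}\text{ is trivial on }X_j\},\label{eq.A}\\
\operatorname{length}\HH^1(X,\LL)&=\sup\{n\geq 0: q(\LL)\in J^{[n]}(S)\}.\label{eq.B}
\end{align}
The first comes from iterating a single short exact sequence. The second expresses that the theta divisor is the pull-back of the zero section of $J$. This is an equality of Cartier divisors on a regular scheme, so it can be checked in codimension one, and it then applies to all levels at once. Comparing \eqref{eq.A} with \eqref{eq.B} gives the assertion on filtrations. The equality of divisors can also be pulled back to any $\OO_K$-algebra, and this yields $q_n$ directly as a morphism of schemes.

Several ingredients come from earlier work. The description of the theta divisor by a Fitting ideal is classical (see, e.g., \cite{Es}, \S~5.1). The idea of studying $\HH^1$ of the universal sheaf on the rigidified Picard scheme is taken from \cite{To} and \cite{BT}, and Lemma~3.4.1 of \cite{BT} shows that our two divisors have the same \emph{support}. The inductive step behind \eqref{eq.A} is Raynaud's (\cite{BT}, Lemma~2.1.8), with the dualizing sheaf removed. What we add is the use of the equality of the divisors as \emph{schemes}, and the resulting arguments of \S~\ref{sec.fil}. No result of \cite{BT} or \cite{To} is assumed. We do not discuss the other topic of \cite{BT}, Shafarevich's pairing.

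Section~\ref{sec.recall} lists the standard facts we use. Formula \eqref{eq.A} is proved in Section~\ref{sec.herbrand}, and formula \eqref{eq.B} and the theorem in Section~\ref{sec.comparison}.

\section{Picard functors, Greenberg realizations and Fitting ideals}\label{sec.recall}

For an $\OO_K$-algebra $B$ we write $X_B:=X\otimes_{\OO_K}B$. For an invertible sheaf $\LL$ on $X$ and $Z=X$ or $Z=X_m$, we denote by $h^i(Z,\LL)\in\Z_{\geq0}\cup\{\infty\}$ the length of the $\OO_K$-module $\HH^i(Z,\LL|_Z)$. Irreducible components carry their reduced structure.

\subsection{The Picard functor}\label{sec.pic}

For $Z$ as above, $\Pic_{Z/S}$ is the fppf sheaf associated with $T\mapsto\Pic(Z\times_ST)$. The superscript $0$, in $\Pic^0_{Z/S}$ and in $\Pic^0(Z)$, selects the classes of degree zero on every irreducible component of every geometric fibre. As $S$ is strictly henselian, $\Pic^0_{X/S}(S)=\Pic^0(X)$. We use the following facts.

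\begin{itemize}
\item[(P1)] There are a smooth separated $S$-group scheme $G$ of finite type with connected fibres, and an invertible sheaf $\mathfrak L$ on $X\times_SG$, whose class defines a homomorphism $r\colon G\to\Pic^0_{X/S}$ that is surjective for the \'etale topology. In particular $G(S)\to\Pic^0(X)$ is surjective. One takes for $G$ the identity component of a rigidified Picard functor (\cite{Raynaud}, 2.3.1, 2.3.2, 2.4.1; \cite{LLR}, 3.2).

\item[(P2)] The identity of $\Pic^0_{X_K/K}$ extends to a homomorphism $q\colon\Pic^0_{X/S}\to J$ (\cite{Raynaud}, 3.3.1; \cite{LLR}, 3.7), and $q\colon\Pic^0(X)\to J(S)$ is surjective (\cite{BLR}, proof of 9.6/1).

\item[(P3)] The maps $\Pic^0(X_{m+1})\to\Pic^0(X_m)$ are surjective, because $\HH^2$ vanishes on a curve, and $\Pic^0(X)=\varprojlim\Pic^0(X_m)$ by Grothendieck's existence theorem (\cite{EGA3}, 5.1.4). Hence each map $\Pic^0(X)\to\Pic^0(X_m)$ is surjective.

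\item[(P4)] The group $\Pic^0(D)$ is the group of $k$-points of a smooth $k$-group scheme of dimension $h^1(D,\OO_X)$ (\cite{BLR}, 8.4/1, 8.4/2, 9.2/13).

\item[(P5)] One has $D\cdot C=0$ for every component $C$ of $X_s$. A divisor $A$ supported on $X_s$ with $A\cdot A\geq 0$ is a rational multiple of $X_s$ (\cite{BLR}, 9.5/10), hence an integer multiple of $D$.
\end{itemize}

\begin{lemma}\label{lem.kernel}
The kernel of $q\colon \Pic^0(X)\to J(S)$ is cyclic of order $d$, generated by $\II$.
\end{lemma}

\begin{proof}
Since $J(S)\subset J(K)$, the kernel consists of the $\LL\in\Pic^0(X)$ which are trivial on $X_K$. These are the sheaves $\OO_X(A)$ with $A$ supported on $X_s$ and orthogonal to every component, that is, by (P5), the powers of $\II$. As $\HH^0(X_K,\OO_{X_K})=K$, the divisor $iD$ is principal if and only if it is an integer multiple of $\operatorname{div}(\pi)=dD$.
\end{proof}

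\begin{remark}
It is classical that $d$ is also the order of the torsor $X_K$. Indeed, $n[X_K]$ is the class of $\Pic^n_{X_K/K}$, and since $\mathrm{Br}(K)=0$ it vanishes if and only if $X_K$ carries a divisor of degree $n$. Every such degree is an intersection number with $X_s=dD$, and the multiplicity of each component of $X_s$ is such a degree (\cite{BLR}, 9.1/10). So these degrees form the group $d\Z$.
\end{remark}

\subsection{Greenberg realizations}\label{sec.green}

This subsection defines the objects in the theorem; it is used only in \S~\ref{sec.proalg}. For $N\geq 1$, let $\mathbb R_N$ be the Greenberg algebra of $\OO_K/\pi^N\OO_K$ (\cite{Lipman}, Appendix~A). It is a functor from $k$-algebras to $\OO_K/\pi^N\OO_K$-algebras, with $\mathbb R_N(k)=\OO_K/\pi^N\OO_K$ and with reduction maps $\mathbb R_N\to\mathbb R_n$ for $n\leq N$. The functor $\Gr_N(J)\colon\mathsf A\mapsto J(\mathbb R_N(\mathsf A))$ is a smooth connected algebraic $k$-group with group of $k$-points $J(S_N)$ (\cite{Gree}).

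Let $1\leq m\leq Nd$, so that $X_m$ is an $S_N$-scheme. By Lipman's theorem, the fppf sheaf associated with $\mathsf A\mapsto\Pic_{X_m/S}(\mathbb R_N(\mathsf A))$ is a smooth $k$-group scheme, independent of $N$, with group of $k$-points $\Pic(X_m)$, and it maps onto $\Pic_{D_{\mathrm{red}}/k}$ with connected kernel (\cite{Lipman}, 1.2, 1.8, 2.5 and its proof, 8.6(a)). Its identity component is therefore the sheaf associated with
\begin{equation}\label{eq.presheaf}
\mathsf A\longmapsto\Pic^0_{X_m/S}(\mathbb R_N(\mathsf A)).
\end{equation}
We denote it by $\Gr(\Pic^0_{X_m/S})$; its group of $k$-points is $\Pic^0(X_m)$.

The schemes $X$ and $X_{Nd}$ coincide over $S_N$. Hence $q$ induces homomorphisms
\[
q'_N\colon\Gr(\Pic^0_{X_{Nd}/S})\longrightarrow\Gr_N(J).
\]
Taking perfections (denoted by $\GGr$) and projective limits, we get a morphism of Serre pro-algebraic groups $\bm q\colon\bm{\Pic^0(X)}\to\bm{J(S)}$. By (P3), it is given on $k$-points by $q\colon\Pic^0(X)\to J(S)$. The subgroups $\bm{\PP^{[m]}(S)}$ and $\bm{J^{[n]}(S)}$ are the kernels of the projections to $\GGr(\Pic^0_{X_m/S})$ and to $\GGr_n(J)$. In Serre's category, subobjects are determined by their $k$-points, and kernels and images are computed on $k$-points (\cite{SerrePro}, \S~2).

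\subsection{Cohomology and Fitting ideals}\label{sec.fitt}

The fibres of $X/S$ have dimension one, so quasi-coherent sheaves on $X$, and hence on any $X_B$, have no cohomology in degrees $\geq2$. Therefore $\HH^1(X_B,-)$ is right exact on quasi-coherent sheaves and commutes with every base change $B\to B'$. If $B$ is noetherian and $\LL$ is invertible on $X_B$, then locally on $\spec(B)$ there is a map of finite free modules whose kernel and cokernel compute $\HH^0$ and $\HH^1$ of $\LL$ after every base change (\cite{EGA3}, 6.10.5).

If $M$ is the cokernel of a matrix $B^a\to B^b$, its (zeroth) Fitting ideal $\Fitt(M)\subset B$ is generated by the $b\times b$ minors. It depends only on $M$ and has the following properties (\cite{Stacks}, Tag 07Z6).
\begin{itemize}
\item[(F1)] Its formation commutes with base change. In particular it is defined for coherent sheaves.
\item[(F2)] If $M\to M'$ is surjective, then $\Fitt(M)\subset\Fitt(M')$.
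\item[(F3)] If $B=\OO_K$ and $M$ has length $\ell$, then $\Fitt(M)=\pi^\ell\OO_K$, where $\pi^\infty:=0$.
\end{itemize}

\section{Lengths of cohomology and the Herbrand function}\label{sec.herbrand}

\subsection{A counting formula}

The first lemma is well known (cf.\ \cite{Mumford}, p.~332). We include the usual argument for numerically connected divisors (cf.\ \cite{Ram}), which does not require $X$ to be minimal.

\begin{lemma}\label{lem.mumford}
Let $\LL\in\Pic^0(X)$. A non-zero section $\sigma$ of $\LL|_D$ vanishes nowhere. In particular $h^0(D,\LL)\leq 1$.
\end{lemma}

\begin{proof}
Choose a divisor $A$, maximal subject to $0\leq A\leq D$ and $\sigma|_A=0$. Then $A\neq D$. For each component $C$ of $D-A$, the restriction $\sigma|_{A+C}$ is a non-zero section of
\[
\ker(\LL|_{A+C}\to\LL|_A)=\LL(-A)|_C,
\]
so $A\cdot C\leq0$. Hence $A\cdot A=-A\cdot(D-A)\geq0$, and (P5) forces $A=0$. Thus $\sigma|_C\neq0$ for every component $C$ of $D$. As $\LL|_C$ has degree zero, $\sigma|_C$ has no zero. It follows that evaluation at a closed point embeds $\HH^0(D,\LL|_D)$ in $k$.
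\end{proof}

\begin{lemma}\label{lem.count}
For $\LL\in\Pic^0(X)$ and $m\geq0$, we have
\[
h^0(X_m,\LL)=h^1(X_m,\LL)=\#\{1\leq j\leq m:\LL\otimes\II^{m-j}\text{ is trivial on }X_j\}.
\]
\end{lemma}

\begin{proof}
For $m=0$ all terms are zero. For $m\geq 1$, consider the exact sequence
\begin{equation}\label{eq.devissage}
0\longrightarrow(\LL\otimes\II)|_{X_{m-1}}\longrightarrow\LL|_{X_m}\longrightarrow\LL|_D\longrightarrow0.
\end{equation}
By Lemma~\ref{lem.mumford}, a section of $\LL|_{X_m}$ has non-zero restriction to $D$ if and only if it trivializes $\LL|_{X_m}$, and $h^0(D,\LL)\leq1$. Therefore
\[
h^0(X_m,\LL)=h^0(X_{m-1},\LL\otimes\II)+
\begin{cases}1&\text{if $\LL$ is trivial on $X_m$,}\\ 0&\text{otherwise.}\end{cases}
\]
The formula for $h^0$ follows by induction on $m$, since $\LL\otimes\II\in\Pic^0(X)$.

By Riemann--Roch, $\chi(\LL|_D)=\chi(\OO_D)$ for all $\LL\in\Pic^0(X)$. So \eqref{eq.devissage} gives $\chi(\LL|_{X_m})=m\chi(\OO_D)$. In particular $d\chi(\OO_D)=\chi(\OO_{X_s})=\chi(\OO_{X_K})=0$. Hence $\chi(\LL|_{X_m})=0$, that is, $h^0=h^1$.
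\end{proof}

\begin{corollary}\label{cor.count}
Formula \eqref{eq.A} holds for every $\LL\in\Pic^0(X)$. Moreover, $\HH^1(X,\LL)=0$ for some $\LL\in\Pic^0(X)$.
\end{corollary}

\begin{proof}
By base change, $h^1(X_{Nd},\LL)$ is the length of $\HH^1(X,\LL)/\pi^N\HH^1(X,\LL)$, which tends to $h^1(X,\LL)$ as $N\to\infty$. Since $\II^{Nd}\cong\OO_X$, Lemma~\ref{lem.count} for $m=Nd$ gives \eqref{eq.A} in the limit.

The lemma also gives $h^1(D,\OO_X)=1$, so $\Pic^0(D)$ is infinite by (P4). As $\II$ has finite order, (P3) provides an $\LL\in\Pic^0(X)$ such that $\LL|_D$ is not a power of $\II|_D$. For this $\LL$ the set in \eqref{eq.A} is empty.
\end{proof}

\subsection{The functions $\phi$ and $\psi$}\label{sec.psi}

Lemma~\ref{lem.count} for $\LL=\OO_X$, in which the index $j=m$ always counts, gives
\begin{equation}\label{eq.phi}
\phi(m)=1+\#\{1\leq j<m:\II^{m-j}\text{ is trivial on }X_j\}\qquad(m\geq1).
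\end{equation}
In the exact sequence
\[
\HH^1(D,\II^m|_D)\longrightarrow\HH^1(X_{m+1},\OO_{X_{m+1}})\longrightarrow\HH^1(X_m,\OO_{X_m})\longrightarrow0,
\]
the first term has length at most $1$, by the same lemma. So $\phi(m)\leq\phi(m+1)\leq\phi(m)+1$. Furthermore $\phi(0)=0$, and $\phi(nd)\geq n$ because $\HH^1(X,\OO_X)$ has rank one. Thus $\psi(n)$ is defined for every $n\geq 1$, and $\psi(n)\leq nd$.

\section{The theta divisor and comparison of the filtrations}\label{sec.comparison}

\subsection{The theta divisor}

Let $G$, $\mathfrak L$ and $r$ be as in (P1), and put $\theta:=q\circ r\colon G\to J$. Let $B$ be an $\OO_K$-algebra. For $\varepsilon\in G(B)$, let $\LL_\varepsilon$ be the pull-back of $\mathfrak L$ to $X_B$. For $a\in J(B)$, let $\mathfrak z(a)\subset B$ be the ideal defining the inverse image under $a$ of the zero section of $J$. Thus $a$ vanishes in $J(B/\pi^nB)$ if and only if $\mathfrak z(a)\subset\pi^nB$.

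\begin{proposition}\label{pro.theta}
For every $\OO_K$-algebra $B$ and every $\varepsilon\in G(B)$, we have
\[
\Fitt\bigl(\HH^1(X_B,\LL_\varepsilon)\bigr)=\mathfrak z(\theta(\varepsilon)).
\]
In particular, formula \eqref{eq.B} holds for every $\LL\in\Pic^0(X)$.
\end{proposition}

\begin{proof}
The last assertion is the case $B=\OO_K$, by (F3) and (P1). Let $\MM:=\R^1\pr_{2*}\mathfrak L$, a coherent sheaf on $G$, and let $\mathcal Z\subset\OO_G$ be the ideal of $\ker(\theta)$. Since $\HH^1$ and Fitting ideals commute with base change, it suffices to prove that
\[
\Fitt(\MM)=\mathcal Z.
\]

Both ideals are locally principal. For $\mathcal Z$, this holds because the zero section of the smooth separated curve $J/S$ is a Cartier divisor. As for $\MM$, it is locally the cokernel of a map of free modules as in \S~\ref{sec.fitt}. The two ranks are equal, because an invertible sheaf of degree zero on a curve of genus one has Euler characteristic zero. So $\Fitt(\MM)$ is locally generated by a determinant.

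Now $G$ is regular and integral, and $G_s$ is irreducible. It is therefore enough to compare the two ideals at the generic point of $G_s$ and on $G_K$, since this covers all points of codimension at most one.

\emph{At the generic point of $G_s$, both are the unit ideal.} Indeed, it suffices to find, for each of the two ideals, one point of $G_s$ outside its zero locus. By Corollary~\ref{cor.count} and (P1), there is an $\varepsilon\in G(S)$ with $\varepsilon^*\MM=0$, and then $\MM_{\varepsilon(s)}=0$ by Nakayama's lemma. On the other hand, the maps $G(S)\to J(S)\to J(k)$ are surjective, by (P1), (P2) and the smoothness of $J$. As $J(k)\neq0$, the kernel of $\theta$ does not contain $G_s$.

\emph{On $G_K$, the two ideals agree.} We may extend scalars to an algebraic closure $\bar K$. Put $E:=X_{\bar K}$, choose $o\in E(\bar K)$, and let $\Delta\subset E\times E$ be the diagonal. Identify $E$ with $J_{\bar K}$ by $x\mapsto\OO_E(o-x)$. Then $o$ is the origin, and $\mathcal P:=\pr_1^*\OO_E(o)\otimes\OO(-\Delta)$ is a universal sheaf. Hence $\mathfrak L_{\bar K}\cong(\mathrm{id}\times\theta)^*\mathcal P$ locally on $G_{\bar K}$. By base change, we need only show that the Fitting ideal of $\R^1\pr_{2*}\mathcal P$ is $\OO_E(-o)$. Apply $\pr_{2*}$ to
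\[
0\longrightarrow\mathcal P\longrightarrow\pr_1^*\OO_E(o)\longrightarrow\pr_1^*\OO_E(o)|_\Delta\longrightarrow0.
\]
As $\HH^0(E,\OO_E(o))=\bar K$ and $\HH^1(E,\OO_E(o))=0$, we obtain $\R^1\pr_{2*}\mathcal P\cong\OO_E(o)/\OO_E$, whose Fitting ideal is $\OO_E(-o)$.
\end{proof}

\subsection{Comparison of the filtrations}\label{sec.fil}

\begin{proposition}\label{pro.into}
Let $B$ be an $\OO_K$-algebra and $m\geq1$. If $\xi\in\Pic^0_{X/S}(B)$ vanishes in $\Pic^0_{X_m/S}(B)$, then $q(\xi)$ vanishes in $J(B/\pi^{\phi(m)}B)$.
\end{proposition}

\begin{proof}
The conclusion is local for the fppf topology on $\spec(B)$. So we may assume that $\xi=r(\varepsilon)$ with $\varepsilon\in G(B)$, and that $\LL_\varepsilon$ is trivial on $X_m\otimes_{\OO_K}B$. Restriction to this subscheme then gives, by \S~\ref{sec.fitt}, a surjection
\[
\HH^1(X_B,\LL_\varepsilon)\longrightarrow\HH^1(X_m,\OO_{X_m})\otimes_{\OO_K}B.
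\]
The Fitting ideal of the source is $\mathfrak z(q(\xi))$ by Proposition~\ref{pro.theta}. That of the target is $\pi^{\phi(m)}B$ by (F1) and (F3). We conclude by (F2).
\end{proof}

\begin{proposition}\label{pro.onto}
For every $m\geq0$, we have $q(\PP^{[m]}(S))=J^{[\phi(m)]}(S)$.
\end{proposition}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being (P2). Let $m\geq1$. The inclusion $\subset$ is Proposition~\ref{pro.into} for $B=\OO_K$.

Conversely, let $a\in J^{[\phi(m)]}(S)$. Since $\phi(m)\geq\phi(m-1)$, the induction hypothesis gives $a=q(\LL)$ with $\LL$ trivial on $X_{m-1}$. By Lemma~\ref{lem.kernel}, $q(\LL\otimes\II^i)=a$ for all $i\in\Z$. Applying \eqref{eq.A} and \eqref{eq.B} to $\LL\otimes\II^m$, we get
\[
\#\{j\geq1:\LL\otimes\II^{m-j}\text{ is trivial on }X_j\}=h^1(X,\LL\otimes\II^m)\geq\phi(m).
\]
For $j<m$ the sheaf $\LL$ is trivial on $X_j$. So, by \eqref{eq.phi}, exactly $\phi(m)-1$ elements of the above set are smaller than $m$. The set therefore contains some $j\geq m$. Then $\LL\otimes\II^{m-j}$ is trivial on $X_m$, and its image under $q$ is $a$.
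\end{proof}

\subsection{The pro-algebraic statement}\label{sec.proalg}

It remains to express the last two propositions in terms of Greenberg realizations. The morphism $q_n$ of the introduction is the morphism $q_{[\psi(n)]}$ below; for $m=\psi(n)$ one may take $N=n$, by \S~\ref{sec.psi}.

\begin{theorem}\label{thm.final}
Let $m\geq1$ and $n:=\phi(m)$. There is a unique homomorphism of $k$-group schemes $q_{[m]}$ such that the square
\[
\begin{CD}
\Gr(\Pic^0_{X_{Nd}/S})@>{q'_N}>>\Gr_N(J)\\
@V{\rho}VV @VV{\beta}V\\
\Gr(\Pic^0_{X_m/S})@>{q_{[m]}}>>\Gr_n(J)
\end{CD}
\]
commutes whenever $Nd\geq m$ and $N\geq n$, where $\rho$ and $\beta$ are the transition maps. The $q_{[m]}$ are compatible as $m$ varies. Each $q_{[m]}$ is an isogeny, and
\[
\ker(q_{[m]})(k)=\{\II^i|_{X_m}:i\in\Z\}\subset\Pic^0(X_m).
\]
\end{theorem}

\begin{proof}
Fix $N$. The map $\rho$ is a homomorphism of smooth algebraic groups which is surjective on $k$-points by (P3), so it is an epimorphism of fppf sheaves. Use the same $N$ in \eqref{eq.presheaf} for its source and its target. As sheafification is exact, $\ker(\rho)$ is the sheaf associated with
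\[
\mathsf A\longmapsto\ker\bigl(\Pic^0_{X/S}(\mathbb R_N(\mathsf A))\to\Pic^0_{X_m/S}(\mathbb R_N(\mathsf A))\bigr).
\]
Since $\pi^n=0$ in $\mathbb R_n(\mathsf A)$, Proposition~\ref{pro.into} for $B=\mathbb R_N(\mathsf A)$ shows that $\beta\circ q_N'$ kills this presheaf, hence also $\ker(\rho)$. So $\beta\circ q'_N$ factors uniquely through $\rho$, and this defines $q_{[m]}$.

On $k$-points, $q_{[m]}$ sends $\LL|_{X_m}$ to $q(\LL)|_{S_n}$, for every $\LL\in\Pic^0(X)$. A morphism of smooth algebraic $k$-groups is determined by its effect on $k$-points. Hence $q_{[m]}$ does not depend on $N$, and the $q_{[m]}$ are compatible. The map $q_{[m]}$ is surjective because $\Pic^0(X)\to J(S)\to J(S_n)$ is. Finally, $\LL|_{X_m}$ lies in its kernel if and only if $q(\LL)\in J^{[n]}(S)$. By Proposition~\ref{pro.onto} and Lemma~\ref{lem.kernel}, this means that $\LL|_{X_m}$ is a power of $\II|_{X_m}$. The kernel thus has finitely many $k$-points, so it is finite.
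\end{proof}

\begin{corollary}\label{cor.final}
The morphism $\bm q$ is an epimorphism of Serre pro-algebraic groups, and its kernel is the group $\Z/d\Z$ generated by $\II$. For every $n\geq1$, it maps $\bm{\PP^{[\psi(n)]}(S)}$ onto $\bm{J^{[n]}(S)}$, and the induced map
\[
\bm{q_n}\colon\GGr(\Pic^0_{X_{\psi(n)}/S})\longrightarrow\GGr_n(J)
\]
is an isogeny of connected quasi-algebraic groups with kernel generated by $\II|_{X_{\psi(n)}}$.
\end{corollary}

\begin{proof}
Kernels and images are computed on $k$-points (\S~\ref{sec.green}). So the assertions on $\bm q$ follow from (P2), Lemma~\ref{lem.kernel} and Proposition~\ref{pro.onto} for $m=\psi(n)$. The map $\bm{q_n}$ is the perfection of the isogeny $q_{[\psi(n)]}$ of Theorem~\ref{thm.final}.
\end{proof}

\end{document}
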